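\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SU}{\mathcal{S}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hSU}{\widehat{\mathcal{S}}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{2\rightarrow\infty}

\title{Global and Sharp Linear Convergence of Streaming PCA\\ From Incomplete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
SNIPE estimates an $r$-dimensional subspace of $\R^n$ from a stream of vectors whose entries are observed with probability $p$. Its known linear convergence guarantee is local, covers only small $p$, and depends on an uncontrolled coherence factor of its own iterates.

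We prove global linear convergence with no assumption on the iterates. For an incoherent subspace, well-conditioned sub-Gaussian coefficients and every $p\gtrsim r\log n/n$, SNIPE reaches accuracy $\epsilon$ from $O(p^{-1}(r+\log n)\log(1/\epsilon))$ vectors while storing $O(n(r+\log n))$ numbers. The error contracts by a factor of essentially $1-p$ per block, and this factor is sharp. The result uses a longer first block, stored sparsely. Such a change is necessary: for fixed rank and coherence, we show that the original initialization with short blocks has a threshold at $p=n^{-1/2}$, up to logarithmic factors. Above it SNIPE converges linearly, and below it SNIPE stalls for superpolynomially many blocks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Principal component analysis (PCA) is often needed when data arrive one vector at a time, storage is scarce, and most entries are never seen \cite{survey}. A natural response is to fill in the missing entries from the current subspace estimate and then run PCA on a small block of filled-in vectors. Eftekhari, Ongie, Balzano and Wakin \cite{snipe} introduced this algorithm under the name SNIPE. In this paper we determine how fast it converges, and when it does so from its own initialization.

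The model is that of \cite{snipe}. Let $n\ge2$ and let $\SU\subset\R^n$ be an $r$-dimensional subspace with orthonormal basis $S$. Let $q_1,q_2,\ldots$ be independent copies of a random vector $q\in\R^r$. Each entry of $Sq_t$ is revealed with probability $p$, independently of everything else. We thus receive the set $\omega_t\subseteq[1:n]$ of revealed coordinates and the vector $y_t=P_{\omega_t}Sq_t$, where $P_\omega$ is the coordinate projection onto $\omega$. The task is to estimate $\SU$ in one pass.

The main result of \cite{snipe}, Theorem 4 in its arXiv version, concerns blocks of size $b$ and sampling probabilities $p\lesssim1/\sqrt{nb}$. Up to logarithmic factors, it shows that an error smaller than $p^{7/2}nb/\wt\eta$ contracts by a factor of $1-cp^3nb/\wt\eta$ per block. Here $\wt\eta\ge1$ measures how spiky the residuals of the iterates are. No useful bound on $\wt\eta$ is known, and \cite{snipe} also leaves open when SNIPE converges from its initialization.

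We recall SNIPE in Section \ref{sec:alg} and rewrite its update in Section \ref{sec:interp}. Section \ref{sec:perf} states three results. Theorem \ref{thm:global} gives global linear convergence, for all $p$ above the usual matrix completion level, when the first block is long. Theorem \ref{thm:local} removes $\wt\eta$, enlarges the basin of attraction, and identifies the rate as $1-p$. Theorem \ref{thm:short} shows that global linear convergence at this rate is false for a short first block, and locates the threshold in $p$. Earlier work is reviewed in Section \ref{sec:related}. The proofs are in Section \ref{sec:theory} and the appendices, and Appendix \ref{app:tools} (Toolbox) lists the standard facts that we use.

\section{SNIPE}\label{sec:alg}

Split the stream into a first block $Y_1\in\R^{n\times b_1}$ and further blocks $Y_2,Y_3,\ldots\in\R^{n\times b}$, with $b_1,b\ge r$. SNIPE produces subspaces $\hSU_k$, with orthonormal bases $\hS_k$, as follows.
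\begin{enumerate}
\item Let $\hSU_1$ be the span of $r$ leading left singular vectors of $Y_1$.
\item For $k\ge2$, form $R_k\in\R^{n\times b}$ by replacing each column $y_t$ of $Y_k$ with
\begin{equation}\label{eq:fill}
y_t+P_{\omega_t^C}\hS_{k-1}(P_{\omega_t}\hS_{k-1})^\dagger y_t .
\end{equation}
Let $\hSU_k$ be the span of $r$ leading left singular vectors of $R_k$. If $\operatorname{rank}(R_k)<r$, keep $\hSU_k=\hSU_{k-1}$ instead.
\end{enumerate}

\begin{rem}\textbf{[Version of SNIPE]}
This is Algorithm 1 of \cite{snipe} without the ridge term and the reject thresholds, as in the simulations there. That algorithm takes $b_1=b$. The option $b_1>b$ is the alternative initialization proposed in the last appendix of \cite{snipe}.
\end{rem}

\begin{rem}\label{rem:storage}\textbf{[Storage requirements of SNIPE]}
Step 2 stores $O(nb)$ numbers. The first block has about $pnb_1$ observed entries. With $b_1=\lceil b/p\rceil$, storing it as a sparse matrix therefore takes the same order of memory as storing one completed block $R_k$.
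\end{rem}

\section{Interpretation of SNIPE}\label{sec:interp}

Assume that $\Sigma=\E[qq^*]$ is invertible. Rescaling the data does not affect SNIPE, so we normalize $\lambda_{\min}(\Sigma)=1$. Put
\[
g_t=\Sigma^{-1/2}q_t,\qquad F=S\Sigma^{1/2},\qquad D_k=P_{\hSU_k^\perp}F .
\]
Then $y_t=P_{\omega_t}Fg_t$, and $D_k\in\R^{n\times r}$ is the error after block $k$.

Consider one execution of Step 2. Write $U,U'$ for the old and new bases and $D,D'$ for the old and new errors. Let $G=[g_1\cdots g_b]$ and $P_1,\ldots,P_b$ be the coefficients and coordinate projections of the block, and let $R$ be the completed block. With $M=U^*F$ we have $F=UM+D$. When $M$ and all $U^*P_jU$ are invertible, define
\[
B_j=(U^*P_jU)^{-1}U^*P_jD,\qquad A=[B_1g_1\cdots B_bg_b],\qquad \wt G=G+M^{-1}A .
\]
The least-squares coefficients in \eqref{eq:fill} are $(M+B_j)g_j$. Hence
\begin{equation}\label{eq:decomp}
R=UM\wt G+E,\qquad E[:,j]=P_j(D-UB_j)g_j,\qquad U^*E=0 .
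\end{equation}

The following heuristic guides the proofs. To first order, $D'\approx D-EG^*/b$, whose mean is close to $(1-p)D$. Row $i$ of the error, written as a vector $d_i$, moves as
\[
d_i'\approx d_i-\frac1b\sum_{j:\,i\in\omega_j}\langle d_i,g_j\rangle g_j ,
\]
which resembles a randomized Kaczmarz step \cite{kacz}. If $pb\ll1$, most rows are not observed in a given block, so the largest row need not shrink. Over $1/p$ blocks, however, each row is observed about $b$ times. We therefore compare every row with a deterministic, geometrically decaying envelope. This comparison replaces any bound on $\wt\eta$.

\section{Performance of SNIPE}\label{sec:perf}

We measure the error by the largest principal angle $\theta_1$. The metric $d_{\mathbb G}$ of \cite{snipe} satisfies
\[
d_{\mathbb G}(\SU,\hSU_k)\le\sin\theta_1(\SU,\hSU_k)\le\|D_k\| .
\]
Let $\|X\|_{\row}$ be the largest Euclidean norm of a row of $X$. The coherence of $\SU$ is $\eta(\SU)=\frac nr\|S\|_{\row}^2$, and we write $h_0=\eta(\SU)r/n$. Let $\kappa=\|\Sigma\|$ be the condition number of $\Sigma$. In Theorems \ref{thm:global} and \ref{thm:local} the coefficients are sub-Gaussian, in the sense that
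\[
\E\exp\big(\langle v,g_t\rangle^2/\psi^2\big)\le2\quad\text{for all unit vectors }v .
\]
Throughout, $\delta\in(0,1)$ is arbitrary and
\[
\rho=\sqrt{(1-p)^2+\delta p}.
\]

\begin{thm}\label{thm:global}\textbf{\emph{[Global linear convergence]}}
There is a constant $C$, depending only on $\delta,\psi,\kappa$, with the following property. Let $L\ge\log\max(n,b,b_1)$ and suppose that
\[
p\ge C\,\frac{\eta(\SU)\,rL}{n},\qquad b\ge C(r+L),\qquad b_1\ge\frac{C(r+L)}p .
\]
Then for every $K$, except with a probability of at most $Ke^{-L}$,
\[
\sin\theta_1(\SU,\hSU_k)\le\rho^{\,k-1},\qquad k\in[1:K].
\]
\end{thm}

\begin{rem}\textbf{[Discussion of Theorem \ref{thm:global}]}
Take $\delta=1/2$, so that $\rho\le e^{-p/4}$, and take $L=20\log n$ with the smallest permitted block sizes. For any $\epsilon\in[e^{-n},1/2]$, SNIPE then reaches accuracy $\epsilon$ with high probability after
\[
T=O\Big(\frac{r+\log n}{p}\,\log\frac1\epsilon\Big)
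\]
vectors, storing $O(n(r+\log n))$ numbers. Neither bound involves the coherence. The factor $(r+\log n)/p$ is needed by any method that identifies $\SU$ exactly. Indeed, if $p\le1/2$ and $T\le c(r+\log n)/p$, then with high probability some coordinate is observed fewer than $r$ times. That row of $S$ is then undetermined even if all the $q_t$ are known.
\end{rem}

The next result describes the iterates near $\SU$. Its constants do not depend on $\kappa$.

\begin{thm}\label{thm:local}\textbf{\emph{[Locally linear convergence at the sharp rate]}}
There are constants $C_0,c_0>0$, depending only on $\delta,\psi$, with the following property. Let $L\ge\log\max(n,b)$ and $h\ge h_0$, and suppose that $p\ge C_0hL$ and $b\ge C_0(r+L)$. Run Step 2 from any fixed $\hSU_1$ such that
\[
\|D_1\|\le\eps,\qquad\|D_1\|_{\row}\le\eps\sqrt h
\]
for some $\eps\in(0,c_0]$. Then, except with a probability of at most $Ke^{-L}$, every $k\in[1:K]$ satisfies
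\begin{gather}
\|D_k\|\le2\eps\rho^{k-1},\qquad\|D_k\|_{\row}\le2\eps\rho^{k-1}\sqrt h,\label{eq:env}\\
\big\|D_k^*D_k-(1-p)^{2(k-1)}D_1^*D_1\big\|\le4\eps^2\big(\rho^{2(k-1)}-(1-p)^{2(k-1)}\big).\label{eq:two}
\end{gather}
\end{thm}

\begin{rem}\textbf{[Discussion of Theorem \ref{thm:local}]}
Compared with \cite[Theorem 4]{snipe}, the factor $\wt\eta$ and the upper bound on $p$ are gone, and the lower bound on $p$ loses its factor $\log^2b$. The guaranteed gain per block rises from at most $p^3nb$ to order $p$. At the smallest permitted $p$, this is a factor of $n$, up to powers of $r$, $b$, $\eta(\SU)$ and $\log n$. The basin has constant radius for incoherent errors. Taking $h=p/(C_0L)$ shows that it also contains every start with $\|D_1\|\lesssim\sqrt{p/L}$, whereas the radius in \cite{snipe} is at most of order $p^{3/2}$.

The rate is sharp. If $p\le1/2$, $\|D_1\|=\eps$ and $k-1\le1/(40\delta p)$, then \eqref{eq:two} gives
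\[
\|D_k\|^2\ge\tfrac12\eps^2(1-p)^{2(k-1)} ,
\]
and $\delta$ may be arbitrarily small. Such starts exist once $h$ is a large multiple of $h_0$: tilt one direction of $\SU$ towards $P_{\SU^\perp}\sigma$, where $\sigma$ is a sign vector with $\|S^*\sigma\|^2\le r$.
\end{rem}

One would like Theorem \ref{thm:global} to hold with $b_1=b$ as well. It does not.

\begin{thm}\label{thm:short}\textbf{\emph{[Threshold for a short first block]}}
Let $b_1=b$.
\begin{enumerate}
\item[(a)] Suppose that $q$ has a density and that $p\ge C\eta(\SU)r\log n/n$ for a large absolute constant $C$. Put $\ell=\lfloor1/(32p^2nb^2)\rfloor$. Except with a probability of at most $n^{-9}+2K\cdot2^{-\ell}$, all principal angles between $\SU$ and $\hSU_k$ are at least $\pi/3$ for every $k\in[1:K]$.
\item[(b)] Fix $r$, an upper bound on $\eta(\SU)$, and $\delta,\phi\in(0,1)$. There is a constant $C$, depending only on these, such that the following holds for all large $n$. Let $q$ be standard Gaussian, let $b=\lceil\log^3n\rceil$, and let $n^{-1/2}\log^4n\le p\le b^{-14}$. Except with a probability of at most $\phi$,
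\[
\sin\theta_1(\SU,\hSU_k)\le C\rho^{\,k},\qquad k\in[1:n^{10}].
\]
\end{enumerate}
\end{thm}

\begin{rem}\textbf{[Discussion of Theorem \ref{thm:short}]}
For $p$ above the range in (b), Theorem \ref{thm:global} applies with $b_1=b=O(p^{-1}\log n)$, which is polylogarithmic in $n$. So for fixed rank and coherence, some polylogarithmic block size succeeds whenever $p\ge n^{-1/2}\log^4n$. By (a), every polylogarithmic block size fails once $p$ is below $n^{-1/2}$ by a sufficient power of $\log n$. For example, at $p=n^{-0.6}$ SNIPE makes no progress for $\exp(n^{0.2-o(1)})$ blocks. This does not contradict the asymptotic results of \cite{snipe}, which give no time bound.
\end{rem}

\begin{rem}\textbf{[What remains open]}
We need $b\gtrsim r+\log n$ rather than $b\gtrsim r$. We do not show that the factor $\log n$ in the condition on $p$ is necessary for recovering the subspace, although it is necessary for completing a square matrix \cite{ct}. We also do not know whether a dense random start avoids the stall in Theorem \ref{thm:short}(a).
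\end{rem}

\section{Related Work}\label{sec:related}

Apart from \cite{snipe}, the closest result concerns NORST-miss \cite{norst}, which uses the same imputation followed by a block SVD. It converges linearly from a zero initialization and also handles changing subspaces. However, it requires the fraction of \emph{missing} entries in each vector to be $O(1/(\eta(\SU)r))$. Theorem \ref{thm:global} allows the fraction of \emph{observed} entries to be of order $\eta(\SU)r\log n/n$.

For GROUSE with missing entries, the guarantees in \cite{bw,zb} are one-step expected improvements under conditions on the current iterate. High-dimensional scaling limits of GROUSE, PETRELS and Oja's method are derived in \cite{wel}. The power method of \cite{mcj} converges globally, but its error decays only polynomially in the number of vectors. Alternating minimization for column space recovery is analyzed in \cite{kb}. We know of no earlier one-pass guarantee that attains the sampling probability, storage and number of vectors in Theorem \ref{thm:global} together.

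In the batch setting, nuclear norm minimization is now known to be order-optimal for square matrices \cite{hariri,yan}. Applied to $T$ vectors of the stream, the guarantee in \cite{hariri} gives exact recovery when $T\gtrsim\mu r\log n/p$, where $\mu\ge\eta(\SU)$ also bounds the coherence of the row space. It uses all observations at once. Theorem \ref{thm:global} replaces $\mu r\log n$ by $(r+\log n)\log(1/\epsilon)$ and works in one pass. Near-optimal nonconvex batch methods are given in \cite{cly}, which also shows that an initialization by the zero-filled SVD must pay for the condition number.

Tracking entrywise or row-wise errors alongside the spectral error is an established idea in batch completion \cite{jn,dc,cly}. In those analyses every row is observed many times in each iteration, whereas here most rows may not be observed at all. Our analysis of the first block is a variant of the leave-one-out method \cite{afwz,clcpc,bv}. To avoid losing a logarithm, it leaves out all columns in which a given row is observed, and then projects the resulting estimate onto a set of incoherent matrices.

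\section{Theory}\label{sec:theory}

Unless stated otherwise, the constants $C$ and those hidden in $\lesssim$ depend only on $\psi$. ``With high probability'' means except with a probability of at most $e^{-10L}$. We use the Toolbox with $t$ equal to a large multiple of $L$, which permits union bounds over rows and columns. The rows of $U,D,U',D'$ are written as vectors $u_i,d_i,u_i',d_i'$. Multiplying each $q_t$ by an independent random sign changes neither $Y_1Y_1^*$ nor any $R_kR_k^*$, so in the sub-Gaussian setting we may assume that $\E g_t=0$.

\subsection{Global Convergence of SNIPE (Proof of Theorem \ref{thm:global})}

The following lemma is proved in Appendix \ref{app:init}.

\begin{lem}\label{lem:init}
Let $\tau>0$ be small enough in terms of $\psi,\kappa$, and let $C_1$ be large enough in terms of $\tau,\psi,\kappa$. Suppose that $p\ge C_1h_0L$ and $pb_1\ge C_1(r+L)$. Then with high probability $\|D_1\|\le3\tau$ and $\|\hS_1\|_{\row}\lesssim\sqrt{h_0}/\tau$, where the implicit constant depends on $\psi,\kappa$.
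\end{lem}

Fix such a $\tau$ with $3\tau\le\min(c_0,1/2)$. Since $D_1=F-\hS_1\hS_1^*F$,
\[
\|D_1\|_{\row}\le\sqrt\kappa\big(\sqrt{h_0}+\|\hS_1\|_{\row}\big)\le3\tau\sqrt h
\]
if $h$ is a large enough multiple of $h_0$, depending on $\tau,\psi,\kappa$. Condition on the first block and apply Theorem \ref{thm:local} with $\eps=3\tau$. This proves Theorem \ref{thm:global}.

\subsection{Locally Linear Convergence of SNIPE (Proof of Theorem \ref{thm:local})}

We use the notation of Section \ref{sec:interp}, with $U$ fixed. The first lemma does not require $U$ to be close to $\SU$, and it will also be used for Theorem \ref{thm:short}. It is proved in Appendix \ref{app:block}.

\begin{lem}\label{lem:block}
Let $\gamma>0$ be small enough in terms of $\psi$. Let $\eps,m,\zeta,\nu>0$ satisfy $\|D\|\le\eps$, $\sigma_r(M)\ge m$, $\|D\|_{\row}\le\zeta$ and $\|U\|_{\row}\le\nu$. Suppose that
\begin{enumerate}
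\item[(i)] $\nu^2L\le\gamma^2p$, \ $\zeta^2L\le\gamma^2p\eps^2$ \ and \ $r+L\le\gamma^2b$;
\item[(ii)] $\eps\le m$ \ or \ $r\zeta^2L\le\gamma^2pm^2$;
\item[(iii)] $\eps^2p(p+\gamma^2)\le\gamma m^2$.
\end{enumerate}
Then the following hold with high probability.
\begin{enumerate}
\item[(a)] $\max_j\|B_j\|+\|A\|/\sqrt b\lesssim\gamma\min(\eps,m)$ and $\|GG^*/b-I\|\lesssim\gamma$.
\item[(b)] There is a matrix $\Theta$ with $\|\Theta\|\lesssim\eps^2p(p+\gamma^2)/m^2$ such that $U'$ spans the range of $F-\wt D$, where
\[
\Psi=(I+\Theta)\wt G^\dagger,\qquad\wt D=D-E\Psi .
\]
Moreover, $\|\Psi-G^*/b\|\lesssim\gamma/\sqrt b$.
\item[(c)] $\|\wt D^*\wt D-(1-p)^2D^*D\|\lesssim\gamma p\eps^2$.
\item[(d)] The matrix $Z=U'^*\wt D$ satisfies $D'=\wt D-U'Z$, $D'^*D'=\wt D^*\wt D-Z^*Z$ and $\|Z\|\lesssim p\eps^2/m$. The rows $\wt d_i$ of $\wt D$ satisfy $\|u_i'\|\le\|u_i\|+\|d_i-\wt d_i\|/m$.
\end{enumerate}
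\end{lem}

The second lemma, proved in Appendix \ref{app:row}, shows that each row contracts up to a fluctuation with a controlled exponential moment.

\begin{lem}\label{lem:row}
Let $\gamma>0$ be small enough in terms of $\psi$. Suppose that $h\ge h_0$, $4hL\le\gamma^2p$ and $r+L\le\gamma^2b$. Let $0<\eps\le\gamma$ and $\zeta=\eps\sqrt h$, and suppose that $\|D\|\le\eps$ and $\|D\|_{\row}\le\zeta$. Then there are random variables $\xi_1,\ldots,\xi_n$ with $\E\exp(\sqrt\gamma\,b\,\xi_i)\le1$ such that, with high probability,
\begin{gather}
\|D'^*D'-(1-p)^2D^*D\|\le C\gamma p\eps^2,\label{eq:spec}\\
\|d_i'\|^2/\zeta^2\le(1-p)^2\|d_i\|^2/\zeta^2+C\sqrt\gamma\,p+\xi_i,\qquad i\in[1:n].\label{eq:rowstep}
\end{gather}
\end{lem}

Fix $\gamma$ so small that $C\sqrt\gamma\le\delta/4$ in this lemma, and put $c_0=\gamma/2$. Note that $\rho^2\ge3\delta/4$. Choose $C_0\ge4/\gamma^2$ so large that $\frac34\rho^2\sqrt\gamma\,b\ge10L$. Set
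\[
\eps_k=2\eps\rho^{k-1},\qquad\alpha=(1-p)^2/\rho^2,\qquad\text{so that}\qquad1-\alpha=\delta p/\rho^2 .
\]

If \eqref{eq:env} holds at index $k$, apply Lemma \ref{lem:row} to block $k+1$, conditionally on the past and with $\eps_k$ in place of $\eps$. Call the resulting variables $\xi_{k,i}$. If \eqref{eq:env} fails, set $\xi_{k,i}=0$. By Jensen's inequality, the conditional expectation of $\exp(s\sqrt\gamma\,b\,\xi_{k,i})$ is at most one for every $s\in[0,1]$. Successive conditioning and Markov's inequality give
\[
\Pr\Big[\sum_{l=1}^k\alpha^{k-l}\xi_{l,i}>\tfrac34\rho^2\Big]\le\exp\big(-\tfrac34\rho^2\sqrt\gamma\,b\big)\le e^{-10L}.
\]
Hence, except with a probability of at most $K(n+1)e^{-10L}\le Ke^{-L}$, all these sums with $k<K$ are at most $\frac34\rho^2$ and every application of Lemma \ref{lem:row} succeeds. We argue by induction on this event.

Suppose that \eqref{eq:env} holds up to index $k$. By \eqref{eq:spec},
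\begin{equation}\label{eq:specrec}
\|D_{k+1}^*D_{k+1}-(1-p)^2D_k^*D_k\|\le\delta p\,\eps_k^2 .
\end{equation}
Thus $\|D_{k+1}\|\le\rho\eps_k=\eps_{k+1}$. Next fix $i$ and let $v_l=\|D_l[i,:]\|^2/(\eps_l^2h)$. For $l\le k$, \eqref{eq:rowstep} gives
\[
v_{l+1}-\tfrac14\le\alpha\big(v_l-\tfrac14\big)+\xi_{l,i}/\rho^2 .
\]
Since $v_1\le\frac14$, iterating yields $v_{k+1}\le\frac14+\frac34=1$. This proves \eqref{eq:env} at index $k+1$. Finally, \eqref{eq:two} follows from \eqref{eq:specrec} by induction, because $(1-p)^2+\delta p=\rho^2$. This proves Theorem \ref{thm:local}.

\subsection{SNIPE With a Short First Block (Proof of Theorem \ref{thm:short})}

\subsubsection{Proof of Part (a)}

We may assume that $\ell\ge1$. By (T1), except with a probability of at most $n^{-9}$, the matrices $S^*P_{\omega_t}S$ are invertible for the first $r$ columns of a given block. Since $q$ has a density, the corresponding columns of $S^*Y_k$ are then almost surely linearly independent. So $\Pr[\operatorname{rank}(Y_k)<r]\le n^{-9}$. We discard the event that $\operatorname{rank}(Y_1)<r$.

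Let $I_k$ be the set of nonzero rows of $\hS_k$, and let $O_k$ be the set of rows observed in block $k$. By \eqref{eq:fill}, we always have $I_k\subseteq I_{k-1}\cup O_k$. Call block $k\ge2$ a \emph{reset} if $\operatorname{rank}(Y_k)\ge r$ and $O_k\cap I_{k-1}=\emptyset$. In a reset, $R_k=Y_k$ and hence $I_k\subseteq O_k$. Count block 1 as a reset too.

Put $N=1/(4pb)$. If $|I_{k-1}|\le N$, then block $k$ is a reset with conditional probability at least $1-pbN-n^{-9}\ge1/2$. Suppose that $k$ is the first index with $|I_k|>N$. There are two possibilities.
\begin{itemize}
\item One of the last $\min(k,\ell)$ blocks was a reset. Then these blocks contain more than $N$ observed entries, while the expected number is at most $pnb\ell\le N/8$. By the Chernoff bound, this has probability at most $(e/8)^N\le2^{-\ell}$.
\item The last $\ell$ blocks were not resets, although each started from a support of size at most $N$. This also has probability at most $2^{-\ell}$.
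\end{itemize}
Outside the stated failure probability, we thus have $|I_k|\le N$ for all $k\le K$. Then $\|S^*\hS_k\|_F^2\le Nh_0\le1/4$, which proves (a).

\subsubsection{Proof of Part (b)}

Here $F=S$, and constants may depend on $r,\delta,\phi$ and the coherence bound. Put
\[
L=20\log n,\qquad\gamma=\sqrt{(r+L)/b}\asymp1/\log n,\qquad\nu_0=\sqrt{b/(np)} .
\]

\paragraph{The first block.}
Write $Y=Y_1$ and $\Delta=\operatorname{diag}(\|g_j\|^2)$. With probability $1-o(1)$ we have $\max_j\|g_j\|^2\lesssim L$ and $\|G\|\lesssim\sqrt b$. Since $h_0L\le p^2$, (T1) also gives $\|S^*P_jS-pI\|\lesssim p^{3/2}$ and $\|S^*P_jP_lS\|\lesssim p^2$ for all $j\ne l$. Consequently
\[
\|Y^*Y/p-\Delta\|\lesssim bL\sqrt p\le b^{-5},\qquad\|S^*Y/p-G\|\lesssim\sqrt{pbL}\le b^{-6}.
\]
The norms $\|g_j\|$ are independent with a bounded density. So, with probability $1-o(1)$, they differ pairwise by at least $b^{-3}$ and the $r+1$ largest exceed one.

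Let $V_0\in\R^{b\times r}$ have as columns the standard basis vectors at the $r$ largest norms, each divided by its norm $\|g_j\|$. Let $V$ be the projection of $V_0$ onto the leading right singular space of $Y$. By (T5), $\|V-V_0\|\lesssim b^{-2}$. Therefore
\[
(YV)^*(YV)=p\,(I+o(1)),\qquad S^*YV=p\,(GV_0+o(1)) .
\]
The directions of Gaussian vectors are independent of their norms, so $GV_0$ has independent uniformly random unit columns. Its law does not depend on $n$, and there is a constant $a\in(0,1/2]$ such that $\sigma_r(GV_0)^2\ge2a$ with probability at least $1-\phi/2$.

The columns of $YV$ span $\hSU_1$, and the rows of $Y$ have norm at most $\sqrt{h_0}\|G\|$. With $M_k=\hS_k^*S$, we conclude that
\[
\sigma_r(M_1)^2\ge ap,\qquad\|M_1\|^2\lesssim p,\qquad\|\hS_1\|_{\row}\lesssim\nu_0 .
\]

\paragraph{Reaching the basin.}
Let $K_0=\lceil2\log(1/c_0)/(ap)\rceil$. We show by induction that, with probability $1-o(1)$, all $k\le K_0$ satisfy
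\begin{equation}\label{eq:phase}
\|D_k\|^2\le(1-ap)^k,\qquad\|M_k\|^2\le C_2pk,\qquad\|\hS_k\|_{\row}\le C_3\nu_0 .
\end{equation}
The constant $C_2$ is chosen first and $C_3$ last. Since $M_k^*M_k=I-D_k^*D_k$, the case $k=1$ was just proved.

Assume \eqref{eq:phase} at index $k$ and put $m=\sigma_r(M_k)$. Then $m^2\ge1-(1-ap)^k$. This gives $m^2\ge ap$ and $m^2\gtrsim pk$, and hence $\|M_k\|\lesssim m$. It follows that
\begin{equation}\label{eq:di}
\|d_i\|\le\sqrt{h_0}+\|M_k\|\|u_i\|\lesssim m\,(\nu_0+\|u_i\|).
\end{equation}
Apply Lemma \ref{lem:block} with $\eps=1$, $\nu=C_3\nu_0$ and $\zeta=O(m\nu)$. Its hypotheses hold for large $n$, because $\nu_0^2L/(\gamma^2p)\lesssim\log^6n/(np^2)\to0$ and $p\le\gamma^2\to0$. Parts (c) and (d) give
\[
\|D_{k+1}\|^2\le(1-p)^2\|D_k\|^2+C\gamma p,\qquad
\|M_{k+1}\|^2\le\|M_k\|^2+2p+C\gamma p+Cp^2/m^2 .
\]
We have $(1-p)^2\le1-ap-p/2$, while $(1-ap)^{K_0}\gtrsim1$ and $\gamma\to0$. So the first bound in \eqref{eq:phase} propagates. The second propagates because $p^2/m^2\le p/a$.

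For the third, note that $\|\Theta\|\lesssim\gamma^2\lesssim b^{-1/2}$. Hence row $j$ of $\Psi$ has norm $\lesssim(1+\|g_j\|)/b$. By \eqref{eq:decomp}, \eqref{eq:di} and Lemma \ref{lem:block}(a), we have $|E[i,j]|\lesssim m(\nu_0+\|u_i\|)\|g_j\|$, and this entry vanishes unless $i\in\omega_j$. Lemma \ref{lem:block}(d) now gives
\[
\nu_0+\|u_i'\|\le(\nu_0+\|u_i\|)\exp\Big(\frac Cb\sum_{j:\,i\in\omega_j}(1+\|g_j\|^2)\Big),
\]
where $C$ does not depend on $C_3$. Let $X_i$ be the total of the inner sums over blocks $2,\ldots,K_0$. Then $\E e^{X_i/4}\le(1+Cp)^{K_0b}\le e^{C'b}$. Thus $\max_iX_i\lesssim b$ except with a probability of at most $ne^{-b}$. The rows therefore grow by a bounded factor in total, and a large $C_3$ closes the induction.

At index $K_0$ we have $\|D_{K_0}\|\le c_0$ and $\|D_{K_0}\|_{\row}\lesssim\nu_0$. Since $\nu_0^2L=o(p)$, Theorem \ref{thm:local} applies from there with $\eps=c_0$ and $h$ a constant multiple of $\nu_0^2$. As $\rho^{K_0}\ge(1-p)^{K_0}\gtrsim1$, this proves (b).

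\appendix

\section{Toolbox}\label{app:tools}

Below, $t\ge1$, and $P$ and $P_\Omega$ retain each coordinate or entry independently with probability $p$.

\paragraph{(T1) Matrix Bernstein inequality \cite{tropp}.}
Let $X,X'\in\R^{n\times r}$ be fixed, with rows $x_i,x_i'$. Let $v$ be the larger of $\|\sum_i\|x_i\|^2x_i'x_i'^*\|$ and $\|\sum_i\|x_i'\|^2x_ix_i^*\|$. Except with a probability of at most $2ne^{-t}$,
\[
\|X^*(P-pI)X'\|\lesssim\sqrt{pvt}+t\,\|X\|_{\row}\|X'\|_{\row}.
\]
In particular, $\|PX\|^2\lesssim p\|X\|^2+t\|X\|_{\row}^2$.

\paragraph{(T2) Independent entries \cite[Corollary 3.12 and Remark 3.13]{bvh}.}
Let $X\in\R^{n\times b}$ be fixed. Except with a probability of at most $(n+b)e^{-t}$,
\[
\|P_\Omega(X)-pX\|\lesssim\sqrt p\,\big(\|X\|_{\row}+\|X^*\|_{\row}\big)+\sqrt t\,\max_{i,j}|X[i,j]| .
\]

\paragraph{(T3) Sample covariance \cite[Theorem 5.39 and Remark 5.40]{versh}.}
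Let $z_1,\ldots,z_b\in\R^r$ be independent and identically distributed with sub-Gaussian constant at most $\psi$, and let $b\ge r+t$. Except with a probability of at most $2e^{-t}$,
\[
\Big\|\frac1b\sum_jz_jz_j^*-\E z_1z_1^*\Big\|\lesssim\sqrt{(r+t)/b}.
\]

\paragraph{(T4) Transformed sub-Gaussian columns.}
Let $T_1,\ldots,T_b$ be fixed matrices of equal size, with $r$ columns and norm at most $\tau$. Except with a probability of at most $e^{-t}$,
\[
\|[T_1g_1\cdots T_bg_b]\|\lesssim\tau\sqrt{r+b+t}.
\]
Indeed, for a unit vector $x$, the matrix $[x_1T_1\cdots x_bT_b]$ has spectral norm at most $\tau$ and Frobenius norm at most $\tau\sqrt r$. By \cite[Theorem 1]{hkz}, $\|\sum_jx_jT_jg_j\|\lesssim\tau\sqrt{r+s}$ except with probability $e^{-s}$. Take $s=t+b\log5$ and a union bound over a $1/2$-net of the sphere.

\paragraph{(T5) Perturbation bound \cite{dk}.}
Let $H,H'$ be symmetric. Let the columns of $V'$ be $r$ orthonormal eigenvectors of $H'$ with eigenvalues at least $\lambda'$. Let $\mathcal V$ be a leading $r$-dimensional eigenspace of $H$, and suppose that $\lambda_{r+1}(H)\le\lambda<\lambda'$. Then
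\[
\|P_{\mathcal V^\perp}V'\|\le\frac{\|(H-H')V'\|}{\lambda'-\lambda}.
\]

\section{Proof of Lemma \ref{lem:init}}\label{app:init}

Implicit constants here depend on $\psi,\kappa$, but not on $\tau$ or $C_1$. Write $U=\hS_1$, $\bar Y=Y_1/(p\sqrt{b_1})$ and $\bar X=FG/\sqrt{b_1}$, where now $G\in\R^{r\times b_1}$. A subscript $J$ selects columns.

\paragraph{Spectral error.}
By (T3), the singular values of $G/\sqrt{b_1}$ lie in $[0.9,1.1]$ with high probability. The rows, columns and entries of $FG$ then have size $\lesssim\sqrt{h_0b_1}$, $\sqrt{r+L}$ and $\sqrt{h_0L}$ respectively, by (T4) and the sub-Gaussian tail bound. Conditioning on $G$ and using (T2), we get
\[
\|\bar Y-\bar X\|\lesssim\sqrt{\frac{h_0}p}+\sqrt{\frac{r+L}{pb_1}}+\sqrt{\frac{h_0L}p}\sqrt{\frac L{pb_1}} .
\]
For large $C_1$ this gives $\|\bar Y-\bar X\|\le\tau$. Thus $\sigma_r(\bar Y)\ge0.8$ and $\sigma_{r+1}(\bar Y)\le\tau$. Also $0.9\|D_1\|\le\|(I-UU^*)\bar X\|\le2\tau$, which proves the first claim.

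\paragraph{Rows.}
Fix $i$ and let $J$ be the set of columns in which row $i$ is observed. With high probability, $|J|\le2pb_1$ by the Chernoff bound, and $\|G_J\|\lesssim\sqrt{pb_1}$ by (T4). Row $i$ of $\bar Y$ is thus supported on $J$ and has norm $\lesssim\sqrt{h_0/p}$. Since $\bar Y\bar Y^*U=U\Lambda$ with $\Lambda\succeq0.64\,I$,
\begin{equation}\label{eq:urow}
\|u_i\|\lesssim\sqrt{h_0/p}\;\|\bar Y_J^*U\| .
\end{equation}
If $p\ge\tau^2$, the claim follows from $\|\bar Y\|\lesssim1$.

Assume now that $p<\tau^2$. Then $\|\bar Y_J\|\le\|\bar X_J\|+\tau\lesssim\tau$. Let $U^0$ hold $r$ leading left singular vectors of $\bar Y_{J^C}$, and put $\chi=\|\bar Y_J^*U^0\|$. For small $\tau$ we have $\sigma_r(\bar Y_{J^C})\ge0.7$. Applying (T5) to $\bar Y\bar Y^*$ and $\bar Y_{J^C}\bar Y_{J^C}^*$ gives
\begin{equation}\label{eq:loo}
\|U^0-UU^*U^0\|\lesssim\tau\chi,\qquad\text{and hence}\qquad\|\bar Y_J^*U\|\lesssim\chi .
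\end{equation}

For each power of two $\zeta\in[n^{-1/2},1]$, consider the compact convex set
\[
\mathcal C_\zeta=\{V\in\R^{n\times r}:\ \|V\|\le1,\ \|V\|_{\row}\le\zeta\}.
\]
Let $V^\zeta$ be a point of $\mathcal C_\zeta$ nearest to $U^0$ in spectral norm, with ties broken by least Frobenius norm. It depends only on $J$ and the columns outside $J$. Given these, the vectors $g_j$ with $j\in J$ are independent with their original law, and their masks are independent Bernoulli off row $i$. Row $i$ adds at most $\zeta^2$ to $\|P_jV^\zeta\|^2$ and at most $\kappa h_0$ to $\|P_jF\|^2$. So (T1) gives
\[
\|P_jV^\zeta\|^2\lesssim p+\zeta^2L,\qquad\|P_jF\|^2\lesssim p,\qquad j\in J .
\]
Apply (T4) with $T_j=(V^\zeta)^*P_jF$. With high probability, for all $i$ and $\zeta$ simultaneously,
\[
\|\bar Y_J^*V^\zeta\|\lesssim\sqrt p+\zeta\sqrt L .
\]

Now take the smallest such $\zeta$ with $\zeta\ge\|U\|_{\row}$. Since $\|U\|_{\row}\ge n^{-1/2}$, we have $\zeta\le2\|U\|_{\row}$. The matrix $UU^*U^0$ lies in $\mathcal C_\zeta$, so \eqref{eq:loo} gives $\|U^0-V^\zeta\|\lesssim\tau\chi$. Therefore
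\[
\chi\le\|\bar Y_J^*V^\zeta\|+\|\bar Y_J\|\,\|U^0-V^\zeta\|\lesssim\sqrt p+\zeta\sqrt L+\tau^2\chi .
\]
For small $\tau$ the last term is absorbed. Substitute into \eqref{eq:loo} and \eqref{eq:urow} and maximize over $i$ to obtain
\[
\|U\|_{\row}\lesssim\sqrt{h_0}+\sqrt{h_0L/p}\;\|U\|_{\row}.
\]
For large $C_1$ the last term is absorbed too, which completes the proof. \qed

\section{Proof of Lemma \ref{lem:block}}\label{app:block}

Write $H=D^*D$. All bounds below hold with high probability.

\paragraph{Part (a).}
By (T1), (i) and (ii), every $j$ satisfies
\begin{equation}\label{eq:mask}
\|U^*P_jU-pI\|\lesssim\gamma p,\qquad\|D^*P_jD-pH\|\lesssim\gamma p\eps^2,\qquad\|U^*P_jD\|\lesssim\gamma p\min(\eps,m).
\end{equation}
For the last bound we used $U^*D=0$, together with the two estimates $v\le\max(\nu^2\eps^2,\zeta^2)$ and $v\le r\zeta^2$ for the variance parameter in (T1). The bound on $B_j$ follows. The bound on $A$ follows from (T4) conditionally on the masks, and the bound on $GG^*$ from (T3). In particular,
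\begin{equation}\label{eq:Gt}
\|\wt G-G\|\lesssim\gamma\sqrt b,\qquad\|\wt G\wt G^*/b-I\|\lesssim\gamma,\qquad\|\wt G^\dagger-G^*/b\|\lesssim\gamma/\sqrt b .
\end{equation}

\paragraph{The residual.}
By \eqref{eq:decomp}, $E=P_\Omega(DG)-[P_jUB_jg_j]_j$, where $\Omega$ is the set of observed entries in the block. Since $\|P_jUB_j\|\lesssim\gamma\eps\sqrt p$, the second matrix has norm $\lesssim\gamma\eps\sqrt{pb}$ by (T4). The rows, columns and entries of $DG$ have size $\lesssim\zeta\sqrt b$, $\eps\sqrt{r+L}$ and $\zeta\sqrt L$ respectively. So (T2), applied conditionally on $G$, and (i) give
\begin{equation}\label{eq:E}
\|E-pDG\|\lesssim\gamma\eps\sqrt{pb},\qquad\|E\|^2\lesssim\eps^2p(p+\gamma^2)\,b .
\end{equation}
Column $j$ of $D^*E-pHG$ equals $(D^*P_jD-pH-D^*P_jUB_j)g_j$. By \eqref{eq:mask} and (T4),
\begin{equation}\label{eq:DE}
\|D^*E-pHG\|\lesssim\gamma p\eps^2\sqrt b .
\end{equation}

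\paragraph{Part (b).}
Let $W=M\wt G$, so that $\sigma_r(W)\ge m\sqrt b/2$. Since $U^*E=0$, we have $R^*R=W^*W+E^*E$. By \eqref{eq:E} and (iii),
\[
\sigma_r(R)\ge\sigma_r(W)>\|E\|\ge\sigma_{r+1}(R).
\]
Let $\mathcal V$ be the leading right singular space of $R$. By (T5), the sine of its largest angle with the row space of $W$ is at most
\[
\|E\|^2/\sigma_r(W)^2\lesssim\eps^2p(p+\gamma^2)/m^2\le\gamma .
\]
Hence $\mathcal V$ is the image of that row space under $I+\Theta$, for a matrix $\Theta$ with $W\Theta=0$ and the stated norm bound.

The columns of $\wt G^\dagger$ span the row space of $W$. So the columns of $\Psi=(I+\Theta)\wt G^\dagger$ span $\mathcal V$, and $W\Psi=M$. The new estimate is therefore the range of
\[
R\Psi=UM+E\Psi=F-\wt D .
\]
The bound on $\Psi-G^*/b$ follows from \eqref{eq:Gt} and $\|\Theta\|\lesssim\gamma$.

\paragraph{Part (c).}
Put $N=E\Psi-pD=(E-pDG)\Psi+pD(G\Psi-I)$. We have $\|\Psi\|\lesssim1/\sqrt b$ and $\|G\Psi-I\|\lesssim\gamma$. Then \eqref{eq:E} and \eqref{eq:DE} give
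\begin{equation}\label{eq:N}
\|N\|\lesssim\gamma\eps\sqrt p,\qquad\|D^*N\|\lesssim\gamma p\eps^2 .
\end{equation}
Since $\wt D=(1-p)D-N$, expanding $\wt D^*\wt D$ proves (c).

\paragraph{Part (d).}
The range of $F-\wt D$ is the range of $U'$, so $D'=(I-U'U'^*)\wt D$. This gives both identities.

Put $\Gamma=E\Psi M^{-1}=(D-\wt D)M^{-1}$. Since $U^*\Gamma=0$, we may take $U'=(U+\Gamma)(I+\Gamma^*\Gamma)^{-1/2}$, which gives the row bound. Finally, $U^*\wt D=0$, so by \eqref{eq:N},
\[
\|Z\|\le\|\Gamma^*\wt D\|\le\frac1m\big\|(pD+N)^*\big((1-p)D-N\big)\big\|\lesssim\frac{p\eps^2}m .
\]
This completes the proof. \qed

\section{Proof of Lemma \ref{lem:row}}\label{app:row}

Since $M^*M=\Sigma-D^*D\succeq(1-\eps^2)I$, we may take $m=1/2$. We have $U=FM^{-1}-DM^{-1}$, where $FM^{-1}$ has columns in $\SU$ and norm at most $1+2\eps$. Hence $\|U\|_{\row}\le(1+4\eps)\sqrt h\le2\sqrt h$. So Lemma \ref{lem:block} applies with $\nu=2\sqrt h$, and its parts (c) and (d) give \eqref{eq:spec}.

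Fix $i$ and let $J=\{j:i\in\omega_j\}$. A subscript $J$ selects columns of $G$ and $\wt G$, and rows of $\Psi$. Applying (T3) to the vectors $1_{\{j\in J\}}g_j$ gives $\|G_J\|^2\le(p+C\gamma)b$ with high probability, for all $i$. We work on this event and that of Lemma \ref{lem:block}. Then
\begin{equation}\label{eq:PsiJ}
\|\Psi_J\|^2\le(p+C\gamma)/b .
\end{equation}
Put $x=d_i/\zeta$, $\wt x=\wt d_i/\zeta$ and $\beta_j=B_j^*u_i/\zeta$, so that $\|x\|\le1$ and $\|\beta_j\|\lesssim\gamma$. Define $a,a'\in\R^J$ by $a_j=\langle x,g_j\rangle$ and $a_j'=\langle\beta_j,g_j\rangle$. By \eqref{eq:decomp},
\begin{equation}\label{eq:xt}
\wt x=x-\Psi_J^*(a-a').
\end{equation}

\paragraph{Step 1: from $\wt d_i$ to $d_i'$.}
We have $\|a\|\le\|G\|\lesssim\sqrt b$ and $\|a'\|\le\|A\|\|u_i\|/\zeta\lesssim\gamma\sqrt b$. So $\|\wt x\|\lesssim1$. Lemma \ref{lem:block}(d) then gives $\|u_i'\|\lesssim\sqrt h$ and $\|d_i'-\wt d_i\|\lesssim\sqrt h\,p\eps^2\le\gamma p\zeta$. Thus
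\begin{equation}\label{eq:step1}
\|d_i'\|^2/\zeta^2\le\|\wt x\|^2+C\gamma p .
\end{equation}

\paragraph{Step 2: decoupling.}
Let $f=b\Psi_Jx-a$. We claim that there are vectors $\beta_j'$, depending only on the masks and on $G_{J^C}$, such that $\|\beta_j'\|\lesssim\gamma$ and
\begin{equation}\label{eq:f}
\|f\|^2\lesssim\gamma^2\|a\|^2+\|a''\|^2+\gamma pb,\qquad\text{where }a_j''=\langle\beta_j',g_j\rangle\text{ for }j\in J .
\end{equation}
If $p\ge\gamma$, take $\beta_j'=0$. Lemma \ref{lem:block}(b) gives $\|f\|^2\lesssim\gamma^2b\le\gamma pb$, as required.

If $p<\gamma$, then $\|\wt G_J\|^2\lesssim\gamma b$. By \eqref{eq:Gt}, the vector $\varphi=b(\wt G_{J^C}\wt G_{J^C}^*)^{-1}x$ satisfies $\|\varphi-x\|\lesssim\gamma$. Set $\beta_j'=(I+M^{-1}B_j)^*\varphi-x$, so that $\wt G_J^*\varphi=a+a''$. The resolvent identity gives
\[
b\,\wt G_J^*(\wt G\wt G^*)^{-1}x=(I-\Pi)\wt G_J^*\varphi,\qquad\Pi=\wt G_J^*(\wt G\wt G^*)^{-1}\wt G_J,\qquad\|\Pi\|\lesssim\gamma .
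\]
The left-hand side is the restriction of $b\wt G^\dagger x$ to $J$. The remaining part of $b\Psi_Jx$ has norm at most $b\|\Theta\|\|\wt G^\dagger\|\lesssim\gamma p\sqrt b$. This proves \eqref{eq:f}.

\paragraph{Step 3: drift.}
By \eqref{eq:xt} and \eqref{eq:PsiJ},
\[
b\big(\|\wt x\|^2-\|x\|^2\big)\le-2\langle a-a',a+f\rangle+(p+C\gamma)\|a-a'\|^2 .
\]
Bound the cross terms by $2\|a\|\|z\|\le\sqrt\gamma\|a\|^2+\|z\|^2/\sqrt\gamma$, for $z=a'$ and $z=f$, and use \eqref{eq:f}. This gives
\begin{equation}\label{eq:drift}
b\big(\|\wt x\|^2-\|x\|^2\big)\le\sum_{j\in J}X_j+C\sqrt\gamma\,pb,
\end{equation}
where
\[
X_j=-(2-p-C\sqrt\gamma)\langle x,g_j\rangle^2+\frac C{\sqrt\gamma}\big(\langle\beta_j,g_j\rangle^2+\langle\beta_j',g_j\rangle^2\big).
\]

\paragraph{Step 4: exponential moment.}
We now define the $X_j$ on the whole probability space. Replace $\beta_j$ or $\beta_j'$ by zero whenever it is undefined or violates its bound $C\gamma$. This changes nothing on the event used above, and these vectors still depend only on the masks and $G_{J^C}$.

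Conditionally on the masks and $G_{J^C}$, the variables $X_j$ with $j\in J$ are independent. They have sub-exponential norm $O(1)$ and mean at most $-(2-p)\|x\|^2+C\sqrt\gamma$. For small $\gamma$, the conditional expectation of $\exp(\sqrt\gamma X_j)$ is therefore at most
\[
1-\sqrt\gamma\,(2-p)\|x\|^2+C'\gamma .
\]
Since $|J|$ is binomial with parameters $b$ and $p$,
\[
\E\exp\Big(\sqrt\gamma\sum_{j\in J}X_j\Big)\le\exp\Big(pb\big(-\sqrt\gamma\,(2-p)\|x\|^2+C'\gamma\big)\Big).
\]
Consequently
\[
\xi_i=\frac1b\sum_{j\in J}X_j+p(2-p)\|x\|^2-C'\sqrt\gamma\,p
\]
satisfies $\E\exp(\sqrt\gamma\,b\,\xi_i)\le1$. Combining \eqref{eq:step1} and \eqref{eq:drift} with $1-p(2-p)=(1-p)^2$ gives \eqref{eq:rowstep}. \qed

\end{document}
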